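\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem*{theoremN}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{examples}[lemma]{Examples}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{remarks}[lemma]{Remarks}
\numberwithin{equation}{section}

\newcommand{\cat}[1]{\textup{\textsc{#1}}}
\newcommand{\bC}{\mathbb C}
\newcommand{\bR}{\mathbb R}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\cC}{\mathcal C}
\newcommand{\cS}{\mathcal S}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\two}{\mathbf 2}
\newcommand{\dpath}{d_{\mathrm{path}}}
\DeclareMathOperator{\id}{id}
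\DeclareMathOperator{\Arg}{Arg}

\title{Metric coreflections, finite generation, and real trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  Every coreflective subcategory of the category \cat{CMet} of complete metric spaces that contains a segment is closed monoidal, and we determine its isometry-$\aleph_0$-generated objects in the self-enriched sense. They are the finite discrete spaces if binary products commute with directed colimits, and the spaces with at most one point otherwise; both cases occur. This extends a theorem of Chirvasitu from the smallest and the largest such subcategories to all of them. We also determine, in each of these categories, the path spaces that are finitely generated for the supremum metric on hom spaces. For the categories of complete path spaces and of complete convex spaces they are precisely the finite coproducts of compact real trees. Other results treat uniformly discrete categories and uncountable cardinals.
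\end{abstract}

\noindent{\em Key words: complete metric space; path metric; coreflective; enriched; finitely generated; directed colimit; gluing; real tree}

\vspace{.3cm}

\noindent MSC 2020: 54E50; 54E40; 51F30; 18A40; 18C35; 18D20

\tableofcontents

\section*{Introduction}

Let \cat{CMet} have as objects the complete metric spaces, with $\infty$ admitted as a distance, and as morphisms the $1$-Lipschitz maps. Enriching a category over \cat{CMet} changes which of its objects count as small. An object $X$ is {\it isometry-$\aleph_0$-generated}, or {\it finitely generated} for short, if its enriched hom functor preserves directed colimits of isometries \cite{ar-ap,dr}. A map from $X$ to such a colimit then need not factor through a term of the diagram, but it must be a limit of maps that do. Finite-dimensional Banach spaces are the motivating example \cite[Proposition 7.6]{ar-ap}, and there are others in \cite{ch-ss}.

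Metric spaces themselves seldom have this property. Ad\'amek and Rosick\'y showed that a finite space is finitely generated in \cat{CMet} only if it is {\it discrete}, meaning that distinct points are infinitely far apart \cite[Proposition 5.19]{ar-ap}. Chirvasitu, prompted by a question of Di Liberti and Rosick\'y \cite[Remark 6.9]{dr}, proved that the finitely generated objects are exactly the finite discrete spaces in three categories \cite[Theorems 4.3 and 4.8, Corollary 4.9]{ch}:
\begin{itemize}
\item \cat{CMet}, with the supremum metric on hom spaces;
\item its subcategories \cat{CPMet} of path spaces and \cat{CCMet} of convex (i.e.\ geodesic) spaces, with the path metric induced by the supremum metric on hom spaces.
\end{itemize}
To my knowledge this is the most general classification available, and it is the one we strengthen here.

The categories \cat{CPMet} and \cat{CMet} are the two extremes of a large family: they are the smallest and the largest coreflective subcategories of \cat{CMet} containing $[0,1]$. There are at least continuum many in between (Examples \ref{ex:bases}), and every one is closed monoidal, hence enriched over itself (Proposition \ref{pr:base}). Theorem \ref{th:int} and Example \ref{ex:235} settle the problem for the whole family.

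\begin{theoremN}
  Let $\cV\subseteq\cat{CMet}$ be any full coreflective subcategory containing $[0,1]$, enriched over itself. Its finitely generated objects coincide with its finitely presentable objects, and they are
  \begin{itemize}
  \item the finite discrete spaces, if binary products commute with directed colimits in $\cV$;
  \item the spaces with at most one point, otherwise.
  \end{itemize}
  The first case includes \cat{CMet} and \cat{CPMet}. The second also occurs.
\end{theoremN}

The argument of \cite{ch} for \cat{CMet} exhausts a space by its finite subsets, while the one for \cat{CPMet} estimates lengths of curves in function spaces. An intermediate category may have neither non-discrete finite objects nor hom spaces metrized by length. We instead use a hypothetical finitely generated object $X$ twice. Its hom spaces belong to $\cV$, and a first application of finite generation shows that they contain nearby points which are separated locally. Gluing copies of these hom spaces then produces a colimit in $\cV$ that $X$ does not preserve.

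Each of these categories is also enriched over \cat{CMet} by the plain supremum metric, and for that enrichment the answer is quite different. Call a category of metric spaces {\it asymptotically intrinsic} if the ratio of path distance to distance tends to $1$ at small distances, uniformly over its objects. Theorem \ref{th:unif} gives

\begin{theoremN}
  Let $\cC$ be \cat{CCMet} or a full coreflective subcategory of \cat{CMet} containing $[0,1]$, enriched over \cat{CMet}. A path space in $\cC$ is finitely generated if and only if it is finitely presentable, if and only if it is
  \begin{itemize}
  \item a finite coproduct of compact real trees, when $\cC$ is asymptotically intrinsic;
  \item finite and discrete, when it is not.
  \end{itemize}
  In particular, the finitely generated objects of the \cat{CMet}-categories \cat{CPMet} and \cat{CCMet} are exactly the finite coproducts of compact real trees.
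\end{theoremN}

The question in \cite[Remark 6.9]{dr} was whether segments are finitely generated in \cat{CCMet}. The negative answer in \cite{ch} is thus specific to the path metric on function spaces; for the supremum metric the answer is affirmative.

The coreflective subcategories omitted above are the uniformly discrete ones. The first theorem fails for these (Proposition \ref{pr:ud}). Finally, Proposition \ref{pr:kappa} deals with uncountable cardinals and extends the local presentability of \cat{CPMet} proved in \cite[Theorem 3.6]{ch}.

\section{Preliminaries}\label{se:prel}

Metrics take values in $[0,\infty]$. A {\it contraction} is a $1$-Lipschitz map, and an {\it isometry} is a distance-preserving map, not necessarily onto. The {\it components} of a space are the classes of the relation $d(x,x')<\infty$. We write
\begin{itemize}
\item $[X,Y]$ for the space of contractions $X\to Y$ with the supremum metric $d_{\sup}$;
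\item $X\otimes Y$ and $X\times Y$ for the product set with the sum metric and the maximum metric respectively;
\item $\two_s$ for two points at distance $s$, and $X^{\circ}$ for the set $X$ made discrete;
\item $\dpath(x,x')$ for the infimum of the lengths of curves from $x$ to $x'$.
\end{itemize}
A complete space is a {\it path space} if $d=\dpath$, and {\it convex} if any two points at finite distance are joined by an isometrically embedded segment. Compact path spaces are convex \cite[\S 2.5]{bbi}. For complete $(X,d)$, the space $(X,\dpath)$ is complete and is the coreflection of $X$ in \cat{CPMet} \cite[Proposition 3.1]{ch}.

A colimit in \cat{CMet} is obtained by giving the colimit of sets the largest pseudometric that makes the structure maps contractive, and passing to the separated completion. If the diagram $(Y_\alpha)$ is directed, with connecting maps $j_{\beta\alpha}$ and structure maps $j_\alpha:Y_\alpha\to Y$, then $\bigcup j_\alpha(Y_\alpha)$ is dense in $Y$ and
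\begin{equation}\label{eq:dir}
  d(j_\alpha y,j_\alpha y')=\inf_{\beta\ge\alpha}d(j_{\beta\alpha}y,j_{\beta\alpha}y').
\end{equation}
A {\it tower} is a sequence $Y_1\subseteq Y_2\subseteq\cdots$ of isometries. Its colimit is the completion of the union.

\begin{remark}\label{re:cc}
  Whenever a diagram has a colimit $Y'$ in \cat{CCMet}, the canonical map $c:Y\to Y'$ from its colimit in \cat{CMet} is an isomorphism. Indeed, $\bR$ is convex, so contractions $Y\to\bR$ extend uniquely along $c$. Extending the functions $\min(M,d(y,-))$ shows that $c$ is an isometry, and comparing $\min(1,d(cY,-))$ with $0$ shows that it is onto.
\end{remark}

\section{Coreflective subcategories}\label{se:base}

\begin{definition}
  A {\it base} is a full, isomorphism-closed subcategory of \cat{CMet} that contains the one-point space and is closed under colimits. The smallest base containing a class $\cS$ is denoted by $\langle\cS\rangle$.
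\end{definition}

Closure under colimits entails closure under retracts, so a full, isomorphism-closed, coreflective subcategory with a non-empty object is a base. For the converse, given a base $\cV$ and $Y\in\cat{CMet}$, set
\begin{equation}\label{eq:dv}
  d_{\cV}(y,y'):=\inf\{d_Z(a,b)\ |\ Z\in\cV,\ u\in[Z,Y],\ ua=y,\ ub=y'\}
\end{equation}
and $RY:=(Y,d_{\cV})$. The next result follows the usual pattern for coreflective hulls; for \cat{CPMet} it is in \cite[\S 3]{ch}.

\begin{proposition}\label{pr:base}
  Let $\cV$ be a base.
  \begin{enumerate}[(a)]
  \item The identity map $RY\to Y$ is a coreflection of $Y$ in $\cV$. In particular, $Y\in\cV$ if and only if $d_{\cV}=d$.
  \item $\cV$ is closed under $\otimes$, and is monoidal closed with internal hom $[X,Y]_{\cV}:=R[X,Y]$.
  \end{enumerate}
\end{proposition}
\begin{proof}
  (a) Clearly $d_{\cV}\ge d$, and gluing two spaces $Z$ at a point gives the triangle inequality. Suppose $d_{\cV}(y_n,y_{n+1})<2^{-n}$, as witnessed by $(Z_n,a_n,b_n,u_n)$. The colimit $Z\in\cV$ that identifies each $b_n$ with $a_{n+1}$ has an induced contraction $u:Z\to Y$. The $a_n$ converge to some $a\in Z$, and $d_{\cV}(y_n,ua)\le d_Z(a_n,a)\to 0$. Thus $RY$ is complete.

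  Choose a set of maps sufficient to compute all of the infima \eqref{eq:dv}, and let $u:Z\to Y$ be the induced map on the coproduct of their domains. A function $w$ from $Y$ to a metric space is $d_{\cV}$-contractive exactly when $wu$ is contractive. So $RY$ is the pushout of $Z\leftarrow Z^{\circ}\to Y^{\circ}$, and lies in $\cV$. Its universal property is immediate from \eqref{eq:dv}.

  (b) A map on $X\otimes Y$ is contractive if and only if it is so in each variable. Hence $X\otimes Y$ is the pushout of
  \begin{equation*}
    X\otimes Y^{\circ}\longleftarrow X^{\circ}\otimes Y^{\circ}\longrightarrow X^{\circ}\otimes Y,
  \end{equation*}
  whose terms are coproducts of copies of $X$, of the point, and of $Y$. For $X,Y,Z\in\cV$, contractions $Z\otimes X\to Y$ correspond to contractions $Z\to[X,Y]$, and so by (a) to contractions $Z\to R[X,Y]$.
\end{proof}

Products in $\cV$ are coreflections of products in \cat{CMet}. By part (b), for $Y\in\cV$ the metric of the power $R(Y^m)$ satisfies
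\begin{equation}\label{eq:sum}
  \max_i d(y_i,y_i')\le d_{\cV}\big((y_i)_i,(y'_i)_i\big)\le\sum_i d(y_i,y'_i).
\end{equation}

Let $\delta(\cV)$ be the infimum of all non-zero distances in all objects of $\cV$. We call $\cV$ {\it uniformly discrete} if $\delta(\cV)>0$.

\begin{lemma}\label{le:dich}
  Let $\cV$ be a base.
  \begin{enumerate}[(a)]
  \item The conditions $\delta(\cV)=0$, $[0,1]\in\cV$ and $\cat{CPMet}\subseteq\cV$ are equivalent.
  \item If some $Z\in\cV$ is partitioned into two non-empty sets at distance $s>0$, then $\two_s\in\cV$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  (a) It suffices to deduce the last condition from the first. Let $s<t$ be points of a segment, and take $a,b\in Z\in\cV$ with $e:=d(a,b)>0$ small. The contractions
  \begin{equation*}
    Z\ni z\mapsto\min(t,\ s+ke+d(a,z)),\qquad 0\le k<\lceil (t-s)/e\rceil,
  \end{equation*}
  show that $d_{\cV}(s,t)\le t-s+e$. So $\cV$ contains all segments. It follows that $d\le d_{\cV}\le\dpath$ on every complete space.

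  (b) The partition defines a contraction $Z\to\two_s$, which shows that $d_{\cV}=d$ on $\two_s$.
\end{proof}

To compute examples, define $d_{\cS}(y,y')$ as the infimum of the {\it costs} $\sum d_{Z_i}(a_i,b_i)$ of finite chains $y=y_0,\dots,y_m=y'$, where $y_{i-1}$ and $y_i$ are the images of $a_i$ and $b_i$ under a contraction $Z_i\to Y$ with $Z_i\in\cS$.

\begin{lemma}\label{le:chain}
  Let $\cV=\langle\cS\rangle$ and $Y\in\cat{CMet}$. If $(Y,d_{\cS})$ is complete, then $d_{\cV}=d_{\cS}$ on $Y$.
\end{lemma}
\begin{proof}
  Evidently $d_{\cV}\le d_{\cS}$. Since $(Y,d_{\cS})$ is an object of \cat{CMet}, the spaces $Z$ all of whose contractions to $Y$ are $d_{\cS}$-contractive form a base. That base contains $\cS$, hence $\cV$, and this gives the opposite inequality.
\end{proof}

\begin{examples}\label{ex:bases}
  \begin{enumerate}[(1)]
  \item For $D\subset(0,\infty)$ with $\inf D>0$, let $\cS$ consist of all segments and the $\two_s$, $s\in D$, and put $\cV_D:=\langle\cS\rangle$. The metrics $d_{\cS}$ and $\dpath$ agree whenever either is less than $\inf D$, so Lemma \ref{le:chain} applies to every $Y$. Thus distances in $\cV_D$ are computed by chains of curves and of {\it jumps} with costs in $D$. In particular $\two_t\notin\cV_{\{s\}}$ for $t<s$, so the bases $\cV_{\{s\}}$ are pairwise distinct.
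  \item Let $\cW$ consist of the complete spaces in which any two points at finite distance are joined by finite sequences with arbitrarily small steps. This property survives coproducts, gluing and completion, so $\cW$ is a base. It contains all connected complete spaces, and its finite objects are discrete.
  \end{enumerate}
\end{examples}

\subsection{Networks and towers}

A {\it link} is a complete space $C$ with two marked {\it ends} $a,b$ whose distance, the {\it span} of the link, is positive and finite. A {\it network} $N$ is obtained from a finite loopless graph (multiple edges allowed) by replacing each edge $e$ with a link $C_e$, glued in along its ends as in \cite[\S 3.1]{bbi}.

Let $\rho$ be the shortest-path distance on the vertices, with edges weighted by their spans. One can pass between links only at vertices, so for $u\in C_e$ and $v\in C_{e'}$ the glued metric is
\begin{equation}\label{eq:net}
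  d(u,v)=\min_{p,q}\big(d_{C_e}(u,p)+\rho(p,q)+d_{C_{e'}}(q,v)\big).
\end{equation}
Here $p$ and $q$ range over the ends of $C_e$ and $C_{e'}$, and $d_{C_e}(u,v)$ is included in the minimum when $e=e'$.

\begin{lemma}\label{le:net}
  \begin{enumerate}[(a)]
  \item Each $C_e\to N$ is a closed topological embedding that preserves lengths of curves. The network is complete, and lies in every base containing its links.
  \item Adding vertices and links without changing $\rho$ on the old vertices yields an isometry of networks.
  \item Suppose $\dpath(a,b)\ge\mu\, d(a,b)$ for the ends of each link. Then every curve in $N$ between vertices $p,q$ has length at least $\mu\rho(p,q)$. More precisely, it has non-overlapping subcurves that cross, from end to end, the links of some walk from $p$ to $q$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  By \eqref{eq:net}, $d(u,v)=d_{C_e}(u,v)$ for $u,v\in C_e$ as soon as $d(u,v)$ is less than the smallest span. So the finitely many links embed as complete subspaces, and $N$ is their colimit in \cat{CMet}. This proves (a), and (b) can be read off \eqref{eq:net}.

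  For (c), follow the curve from its last visit to $p$ until it next meets a vertex. In between it avoids the vertices, so by connectedness it stays in one link. Repeat from the new vertex until $q$ is reached. No vertex recurs, so the process ends.
\end{proof}

Two families of towers will each be used more than once.

\begin{example}[Ladders]\label{ex:ladder}
  Fix $0<\ell<\infty$ and links $C_k$, $k\ge1$, whose spans $\ell_k$ are either all equal to $\ell$ or given by $\ell_k=\ell+2^{-k}$. The network $Y_n$ has vertices $x_k,y_k$ for $k\le n$, and the following links:
  \begin{itemize}
  \item a {\it rung} $C_k$ from $x_k$ to $y_k$, for $k\le n$;
  \item segments of length $2^{-k}$ from $x_k$ to $x_{k+1}$ and from $y_k$ to $y_{k+1}$, for $k<n$. These make up the {\it $x$-rail} and the {\it $y$-rail}.
  \end{itemize}
  Passing to $Y_{n+1}$ adds one route from $x_n$ to $y_n$, of weight $\ell_{n+1}+2^{1-n}\ge\ell_n$, so the $Y_n$ form a tower. The two rails of $Y_n$ are at distance $\ell_n=d(x_n,y_n)$. In the colimit $Y$ we have limits $x_k\to x_\infty$ and $y_k\to y_\infty$, with $d(x_\infty,y_\infty)=\ell$.
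\end{example}

\begin{example}[Dyadic towers]\label{ex:dyadic}
  Fix $J=[0,\ell]$, an integer $k_0\ge1$, and links $C_k$ of span $\ell2^{-k}$ for $k\ge k_0$. For $n\ge k_0$, the vertices of $Y_n$ are the multiples of $\ell2^{-n}$ in $J$. For every $k_0\le k\le n$, consecutive multiples of $\ell2^{-k}$ are joined by a copy of $C_k$. Here $\rho$ is the usual distance, so the $Y_n$ form a tower whose colimit $Y$ contains $J$ isometrically.

  Put $\varepsilon:=\ell2^{-k_0}$. For $u\in C_e$ and $t\in J$, \eqref{eq:net} and continuity give $d(u,t)=\min_p(d_{C_e}(u,p)+|p-t|)$. All spans are at most $\varepsilon$, so
  \begin{equation}\label{eq:dy}
    d(u,t)<\varepsilon\quad\Longrightarrow\quad d_{C_e}(u,p)<2\varepsilon\ \text{ and }\ |p-t|<2\varepsilon\ \text{ for both ends $p$ of $C_e$}.
  \end{equation}
\end{example}

\section{Internal finite generation}\label{se:int}

\begin{definition}\label{def:fg}
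  Let $X$ be an object of a base $\cV$.
  \begin{itemize}
  \item $X$ is {\it internally finitely presentable} if $[X,-]_{\cV}:\cV\to\cV$ preserves directed colimits, and {\it internally finitely generated} if it preserves directed colimits of isometries.
  \item $X$ is {\it internally approximable} if $\bigcup_n[X,Y_n]$ is dense in $[X,Y]_{\cV}$ for every tower $(Y_n)$ in $\cV$ with colimit $Y$.
  \end{itemize}
  Using $[X,-]:\cV\to\cat{CMet}$ instead defines the {\it uniform} versions of the three notions. These make sense for \cat{CCMet} too, where we consider only those diagrams whose colimit is convex (see Remark \ref{re:cc}).
\end{definition}

In either version, finite presentability implies finite generation, which implies approximability. Internal approximability implies uniform approximability because $d_{\cV}\ge d_{\sup}$. All of these properties pass to retracts, since the hom functor of a retract is a retract of the hom functor.

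\begin{theorem}\label{th:int}
  Let $\cV$ be a base containing $[0,1]$.
  \begin{enumerate}[(a)]
  \item The internally approximable objects of $\cV$ are the finite discrete spaces.
  \item If binary products commute with directed colimits in $\cV$, then all finite discrete spaces are internally finitely presentable.
  \item Otherwise, the internally finitely generated objects and the internally finitely presentable objects are both exactly the spaces with at most one point.
  \end{enumerate}
\end{theorem}

By \eqref{eq:dir}, case (b) holds whenever $\cV$ is closed under the products $X\times Y$ of \cat{CMet}. This covers \cat{CMet}, \cat{CPMet} and the base $\cW$ of Examples \ref{ex:bases}.

\subsection{Excluding finite distances}

\begin{lemma}\label{le:cpct}
  An object that is uniformly approximable in \cat{CCMet}, or in a base containing $[0,1]$, is compact.
\end{lemma}
\begin{proof}
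  A non-compact complete space $X$ contains points $z_1,z_2,\dots$ at mutual distances at least $2e$, for some $0<e<\infty$. Let $Y$ be the wedge of countably many segments $[0,e]$ at $0$, and $Y_n$ the union of the first $n$. These spaces are complete and convex. Send $x\in X$ to the point $e-d(x,z_k)$ of the $k^{\mathrm{th}}$ segment if $d(x,z_k)<e$, and to $0$ if there is no such $k$. This is a contraction, at distance at least $e$ from every $[X,Y_n]$.
\end{proof}

Next come two-point spaces. In \cat{CMet} they are covered by \cite[Proposition 5.19]{ar-ap}. In a general base we must first find the material from which to build a bad colimit.

\begin{proposition}\label{pr:two}
  Let $\cV$ be a base containing $[0,1]$ and $\two_\ell$, with $0<\ell<\infty$. Then $\two_\ell$ is not internally approximable.
\end{proposition}
\begin{proof}
  Assume it is. We identify contractions on $\two_\ell$ with ordered pairs at distance $\le\ell$.

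  {\bf (1): $\two_s\in\cV$ for some $0<s<\ell/2$.} Consider the ladder with all rungs equal to $\two_\ell$. Its colimit $Y$ is the union of the two completed rails. For $u$ on the $x$-rail and $v$ on the $y$-rail,
  \begin{equation*}
    d(u,v)=\ell+\min_{1\le k\le\infty}\big(d(u,x_k)+d(y_k,v)\big).
  \end{equation*}
  So the only such pairs in $[\two_\ell,Y]$ are the $g_k:=(x_k,y_k)$, $1\le k\le\infty$, and all other elements of $[\two_\ell,Y]$ are at distance at least $\ell$ from these. In particular $g_k$ is an isolated point for finite $k$.

  By assumption some element of some $[\two_\ell,Y_n]$ is at $d_{\cV}$-distance less than $\ell/2$ from $g_\infty$. It must be a $g_k$ with $k$ finite. Now apply Lemma \ref{le:dich}(b) to the partition of $[\two_\ell,Y]_{\cV}$ into $\{g_k\}$ and its complement.

  {\bf (2): The contradiction.} Form a second ladder, with $\ell_k=\ell+2^{-k}$ and rungs
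  \begin{equation*}
    C_k=\{0\}\cup[s,\ell_k-s]\cup\{\ell_k\}\subset\bR.
  \end{equation*}
  These lie in $\cV$, being glued from a segment and two copies of $\two_s$. A point of $Y_n$ off the $x$-rail is at distance at least $s$ from every $x_k$, and hence from $x_\infty$. The same goes for the $y$-rail. Therefore a pair in $Y_n$ at distance less than $s$ from $(x_\infty,y_\infty)\in[\two_\ell,Y]$ has one point on each rail. Those points are at least $\ell_n>\ell$ apart, so the pair is not a contraction.
\end{proof}

For connected spaces, the part of $\two_s$ is played by links of the following kind.

\begin{definition}
  A link $(C,a,b)$ is {\it $r$-split} if the open ball of radius $r$ about $a$ is a disjoint union of two open sets, its {\it sides}, one containing $a$ and the other $b$.
\end{definition}

In the next two results $\cV$ is a base containing $[0,1]$, and $X\in\cV$ is a connected space with points $x,x'$ at distance $0<\ell<\infty$. We write $J=[0,\ell]$ and
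\begin{equation*}
  f:=\min(\ell,d(x,-)):X\to J.
\end{equation*}

\begin{proposition}\label{pr:split}
  If $X$ is internally approximable, then $\cV$ contains $(\ell/4)$-split links of arbitrarily small span.
\end{proposition}
\begin{proof}
  We use a planar relative of the tower in \cite[proof of Theorem 4.8]{ch}, with a winding argument in place of the length estimate used there.

  {\bf (1): The tower.} In $\bC$, take the horizontal segments $H_k=J+i\ell2^{-k}$, $k\ge0$. Join $H_k$ to $H_{k+1}$ by vertical segments at all abscissas in $J$ that are multiples of $\ell2^{-k}$. Let $Y_n$ be the part of this figure on or above $H_n$, with its path metric. Projecting the points below $H_n$ vertically onto $H_n$ is a retraction $Y_{n+1}\to Y_n$ that does not increase lengths. So the $Y_n$ form a tower in $\cat{CPMet}\subseteq\cV$.

  Let $Y$ be the colimit and $\pi:Y\to\bC$ the contraction induced by the inclusions. The parametrizations $\iota_n:J\to H_n\subset Y$ satisfy $d_{\sup}(\iota_n,\iota_{n+1})\le\ell2^{1-n}$. They therefore converge to a contraction $\iota:J\to Y$, with $\pi\iota(t)=t$.

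  Put $a:=\iota f$ and fix $0<\eta<\ell/4$. By hypothesis there are $n\ge1$ and $b\in[X,Y_n]$ with $d_{\cV}(a,b)<\eta$. We show that $([X,Y]_{\cV},a,b)$ is $(\ell/4)$-split.

  {\bf (2): An angle function.} The point
  \begin{equation*}
    w:=\frac\ell2+\ell2^{-n-1}+3i\ell2^{-n-2}
  \end{equation*}
  is the center of a rectangular hole between $H_n$ and $H_{n+1}$. Its distance to $\pi(Y)$ is at least $\sigma:=\ell2^{-n-2}$. As $X$ is connected, there is a sequence $x=z_0,\dots,z_m=x'$ with steps shorter than $\sigma$. For $h\in[X,Y]$ set
  \begin{equation*}
    \theta(h):=\sum_{j=1}^m\Arg\frac{\pi h(z_j)-w}{\pi h(z_{j-1})-w},
  \end{equation*}
  with $\Arg$ the principal argument. Each ratio is at distance less than $1$ from $1$. Hence $\theta$ is continuous for $d_{\sup}$, and so also for $d_{\cV}$.

  {\bf (3): The sides.} Suppose $d_{\cV}(h,a)<\ell/4$. Since $\ell/2\le\operatorname{Re}w\le3\ell/4$, we have
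  \begin{equation*}
    \operatorname{Re}(\pi h(x)-w)<0<\operatorname{Re}(\pi h(x')-w).
  \end{equation*}
  Modulo full turns, $\theta(h)$ is the difference of the arguments of these two complex numbers, so $\theta(h)\ne0$. The sign of $\theta$ thus partitions the ball into two open sets.

  If moreover $\pi h-w$ takes all of its values in the open upper half-plane, or all in the open lower one, the sum telescopes to
  \begin{equation*}
    \Arg(\pi h(x')-w)-\Arg(\pi h(x)-w).
  \end{equation*}
  This is negative in the first case and positive in the second. The first case applies to $b$ and the second to $a$, so they lie on different sides.
\end{proof}

\begin{proposition}\label{pr:nosplit}
  If $\cV$ contains $(\ell/4)$-split links of arbitrarily small span, then $X$ is not uniformly approximable.
\end{proposition}
\begin{proof}
  For $k\ge3$, take such a link with span less than $\ell2^{-k}$. Attach a segment at its end $b$, and use the far endpoint as the new end, so as to make the span exactly $\ell2^{-k}$. The resulting link $C_k\in\cV$ is still $(\ell/4)$-split, with the segment added to the side of $b$.

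  Form the dyadic tower of Example \ref{ex:dyadic} with $k_0=3$, so that $\varepsilon=\ell/8$, and regard $f$ as a map into $J\subset Y$. Suppose $g\in[X,Y_n]$ satisfies $d_{\sup}(f,g)<\varepsilon$.

  If $g(z)$ lies in a link $C_e$, then by \eqref{eq:dy} it lies in one of the two sides of $C_e$. Let $\nu(z)\in J$ be the end on that side. This is well defined, because a point lying in several links is a vertex, and each of them then gives $\nu(z)=g(z)$. The function $\nu$ is continuous on each of the finitely many closed sets $g^{-1}(C_e)$, and hence on $X$. It has finite range and $X$ is connected, so it is constant.

  But \eqref{eq:dy} also gives $|\nu(z)-f(z)|<\ell/4$ for all $z$. This is incompatible with $f(x)=0$ and $f(x')=\ell$.
\end{proof}

\subsection{Discrete spaces and products}

The internal hom out of an $m$-point discrete space is the power $R(Y^m)$. An isometry $Y\to Y'$ gives, a priori, only a contraction between these powers, so to induct on $m$ we need control over arbitrary directed diagrams.

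\begin{proposition}\label{pr:prod}
  Let $\cV$ be a base containing $[0,1]$. If $\two_\infty$ is internally finitely generated, then binary products commute with all directed colimits in $\cV$.
\end{proposition}
\begin{proof}
  The product $R(W\times W')$ is naturally one of four coproduct summands of $R((W\amalg W')^2)$. It is thus enough to show that
  \begin{equation*}
    \varinjlim R(W_\alpha^2)\to R(W^2)
  \end{equation*}
  is an isomorphism for every directed colimit $W=\varinjlim W_\alpha$ in $\cV$. The image is dense by \eqref{eq:sum}. To see that the map is an isometry, take $p,q\in W_{\alpha_0}^2$ whose images in $W^2$ are at $d_{\cV}$-distance less than $s$. We must show that the same holds in some $W_\alpha^2$.

  {\bf (1): An auxiliary diagram of isometries.} Let $U$ be the colimit of the underlying sets, with the pseudometric $d$ pulled back from $W$. Metrize $V:=U\times\bZ_{>0}$ by setting, for distinct elements,
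  \begin{equation*}
    \rho\big((u,j),(v,k)\big):=2^{-j}+d(u,v)+2^{-k}.
  \end{equation*}
  For each unordered pair of distinct elements with $\rho<\infty$, use \eqref{eq:dir} to choose representatives of $u$ and $v$ in some $W_\alpha$ at distance less than $\rho$. Attaching a segment at the second representative turns $W_\alpha$ into a link of span exactly $\rho$.

  For finite $F\subset V$, let $N_F\in\cV$ be the network with vertex set $F$ and the links just chosen. Its vertex distance is $\rho$, so by Lemma \ref{le:net} the $N_F$ form a directed diagram of isometries. Let $N$ be the colimit. The assignment $u\mapsto\lim_k(u,k)$ preserves distances, and so induces an isometry $W\to N$.

  {\bf (2): Returning to the original diagram.} The images of $p$ and $q$ in $N^2$ are at $d_{\cV}$-distance less than $s$. By \eqref{eq:sum}, for large $k$ so are
  \begin{equation*}
    p^k:=\big((p_1,k),(p_2,k)\big)\quad\text{and}\quad q^k:=\big((q_1,k),(q_2,k)\big).
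  \end{equation*}
  The hypothesis on $\two_\infty$ and \eqref{eq:dir} now give a finite $F$ such that $d_{\cV}(p^k,q^k)<s$ in $N_F^2$.

  The construction of $N_F$ involves only finitely many representatives of elements of $U$. For large $\alpha$, any two of these, or of the coordinates of $p$ and $q$, that represent the same element have equal images in $W_\alpha$. Collapsing the attached segments and applying the connecting maps then defines a contraction $N_F\to W_\alpha$. It sends $p^k$ and $q^k$ to the images of $p$ and $q$, which are therefore at $d_{\cV}$-distance less than $s$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:int}]
  (a) Finite discrete spaces are internally approximable by \eqref{eq:sum}. Conversely, an internally approximable space is compact by Lemma \ref{le:cpct}, and so has finitely many components. Each component $X$ is a retract, hence is itself in $\cV$ and internally approximable. Suppose $X$ is not a point.
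  \begin{itemize}
  \item If $X$ is connected, Propositions \ref{pr:split} and \ref{pr:nosplit} give a contradiction.
  \item Otherwise $X$ is a disjoint union of two non-empty compact sets, whose distance $0<\ell<\infty$ is attained. As in \cite[proof of Theorem 4.3]{ch}, this makes $\two_\ell$ a retract of $X$, contrary to Proposition \ref{pr:two}.
  \end{itemize}

  (b) By induction on $m$, the power functors $Y\mapsto R(Y^m)$ preserve directed colimits.

  (c) The internal hom functors of the empty space and the point are constant and the identity respectively, so they preserve directed colimits. By (a), any other internally finitely generated object is discrete, and so has $\two_\infty$ as a retract. Proposition \ref{pr:prod} rules this out.
\end{proof}

\begin{example}\label{ex:235}
  Case (c) occurs for $\cV=\cV_{\{2,3,5\}}$. Consider the ladder with $\ell=5$ and rungs
  \begin{equation*}
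    \{0\}\cup[2,\ 2+2^{-k}]\cup\{5+2^{-k}\}\subset\bR.
  \end{equation*}
  Since $\two_5\in\cV$, the points $(x_\infty,y_\infty)$ and $(y_\infty,x_\infty)$ of $Y^2$ are at $d_{\cV}$-distance $5$. By \eqref{eq:sum} we can fix $k$ so that $p=(x_k,y_k)$ and $q=(y_k,x_k)$ satisfy $d_{\cV}(p,q)<6$ in $Y^2$.

  Now take a chain of curves and jumps from $p$ to $q$ in $Y_n^2$, $n\ge k$. The path components of $Y_n$ are the two rails and the middle segments of the rungs, and each coordinate has to change rails.
  \begin{itemize}
  \item A single jump cannot carry a coordinate from rail to rail, since the rails are more than $5$ apart.
  \item If there are exactly two jumps, both coordinates lie in middle segments between them. The second coordinate leaves the $y$-rail on the first jump, and the first coordinate reaches it on the second jump. Each jump then costs at least $3$.
  \item Three or more jumps cost at least $6$ in total.
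  \end{itemize}
  So $d_{\cV}(p,q)\ge6$ in every $Y_n^2$, and $Y\mapsto R(Y^2)$ does not preserve this colimit.
\end{example}

\begin{remark}
  Although \cat{CCMet} is not a base, the argument also recovers the obstruction in \cite[Corollary 4.9]{ch}. The towers in Lemma \ref{le:cpct} and Proposition \ref{pr:split} have convex terms and convex colimits, the second colimit being a compact path space. A non-discrete convex space that is finitely generated for the path metric on hom spaces would thus produce a split link in \cat{CPMet}. There are none, because open balls in path spaces are connected.
\end{remark}

\section{The supremum metric and real trees}\label{se:unif}

A {\it real tree} is a non-empty geodesic space with finite distances that satisfies the four-point condition
\begin{equation}\label{eq:4pt}
  d(x,y)+d(z,w)\le\max\big(d(x,z)+d(y,w),\ d(x,w)+d(y,z)\big).
\end{equation}
We use the following standard facts (see \cite[Chapter 2]{chis} and \cite[Chapters II.1 and II.2]{bh}).
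\begin{itemize}
\item A simply connected metric graph is a real tree.
\item The convex hull of a non-empty finite subset of a real tree is a finite metric tree, and the nearest-point projection onto it is a contraction.
\item For a point $o$ and $0<c<1$, the map sending $x$ to the point of $[o,x]$ at distance $c\,d(o,x)$ from $o$ is $c$-Lipschitz.
\end{itemize}

\begin{definition}\label{def:ai}
  A full subcategory $\cC\subseteq\cat{CMet}$ is {\it asymptotically intrinsic} if for every $\lambda>1$ there is a $\tau>0$ such that, in every object of $\cC$,
  \begin{equation*}
    d(y,y')<\tau\quad\Longrightarrow\quad\dpath(y,y')\le\lambda\,d(y,y').
  \end{equation*}
\end{definition}

The categories \cat{CCMet}, \cat{CPMet} and $\cV_D$ are asymptotically intrinsic, while \cat{CMet} and $\cW$ are not.

\begin{theorem}\label{th:unif}
  Let $\cC$ be \cat{CCMet} or a base containing $[0,1]$. For a path space $X\in\cC$ the following are equivalent.
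  \begin{enumerate}[(a)]
  \item $X$ is uniformly finitely presentable.
  \item $X$ is uniformly finitely generated.
  \item $X$ is uniformly approximable.
  \item Either $X$ is finite and discrete, or $\cC$ is asymptotically intrinsic and $X$ is a finite coproduct of compact real trees.
  \end{enumerate}
\end{theorem}

The main implication is (c) $\Rightarrow$ (d). The tower we need is a finite version of the one in \cite[proof of Theorem 4.8]{ch}, where a segment is attached at every point of $X$ and the new points are then joined pairwise. The gain from finiteness is a strict bound on Lipschitz constants.

\begin{lemma}\label{le:graphs}
  Let $X$ be a non-empty compact convex space with finite distances. There are a tower $(Y_n)$ of finite connected metric graphs, whose colimit $Y$ is convex and contains $X$ isometrically, and a contractive retraction $\pi:Y\to X$ whose restriction to each $Y_n$ has Lipschitz constant less than $1$.
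\end{lemma}
\begin{proof}
  Choose finite $2^{-k}$-dense sets $F_k\subseteq X$ with $F_1\subseteq F_2\subseteq\cdots$. On $V:=\{(x,k)\ |\ x\in F_k\}$ put
  \begin{equation*}
    \rho\big((x,j),(y,k)\big):=
    \begin{cases}
      |2^{-j}-2^{-k}|&\text{if }x=y,\\
      2^{-j}+d(x,y)+2^{-k}&\text{if }x\ne y.
    \end{cases}
  \end{equation*}
  This is the metric obtained by placing $(x,k)$ at height $2^{-k}$ on a segment attached to $X$ at $x$. The completion of $V$ is $V\cup X$. Let $Y_n$ be the complete graph on the vertices $(x,k)$ with $k\le n$, its edges being segments with lengths given by $\rho$. These graphs form a tower by Lemma \ref{le:net}.

  A Cauchy sequence in $\bigcup Y_n$ has a subsequence lying either in a single edge or in pairwise distinct edges. In the latter case its distance to $V$ tends to $0$, by \eqref{eq:net}. Hence $Y=X\cup\bigcup Y_n$.

  Two points of $V$ are joined by an edge, and two points of $X$ by a geodesic in $X$. A geodesic from $(x,k)$ to $y\in X$ runs through $(x,k+1),(x,k+2),\dots$ down to $x$, and then within $X$. Formula \eqref{eq:net}, extended by continuity to points of $X$, reduces the case of interior points of edges to these cases. So $Y$ is convex.

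  Finally, put $\pi(x,k)=x$ and map each edge at constant speed onto a geodesic of $X$. This extends to a contraction $Y\to X$ fixing $X$. Every speed $d(x,y)/\rho((x,j),(y,k))$ is less than $1$, and each $Y_n$ has only finitely many edges.
\end{proof}

\begin{proposition}\label{pr:tree}
  In the setting of Lemma \ref{le:graphs}, suppose the inclusion $X\subseteq Y$ is a uniform limit of contractions into the $Y_n$. Then $X$ is a real tree.
\end{proposition}
\begin{proof}
  Fix $\varepsilon>0$ and a contraction $g:X\to Y_n$ within $\varepsilon$ of the inclusion.

  {\bf (1): $g$ is null-homotopic.} In the finite graph $Y_n$, points closer than some $\eta>0$ are joined by a unique geodesic, which depends continuously on them. So continuous maps into $Y_n$ at uniform distance less than $\eta$ are homotopic.

  Choose a second contraction $g':X\to Y_m$, at distance less than $\eta$ from the inclusion. Then $h:=\pi g':X\to X$ has Lipschitz constant less than $1$, and $d_{\sup}(h,\id)<\eta$. It follows that $d_{\sup}(gh^{k+1},gh^k)<\eta$ for all $k\ge0$, so all of the maps $gh^k$ are homotopic to $g$. The diameter of $h^k(X)$ tends to $0$, so for large $k$ the map $gh^k$ is within $\eta$ of a constant.

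  {\bf (2): Lifting.} By homotopy lifting, $g$ lifts to a continuous map $\widetilde g:X\to T$ into the universal cover of $Y_n$. With the lifted path metric $T$ is a real tree, and the covering map is a contraction that preserves lengths of curves. Thus $\widetilde g$ does not increase lengths, and is a contraction because $X$ is a path space. Consequently
  \begin{equation*}
    d(x,y)-2\varepsilon\le d(gx,gy)\le d(\widetilde gx,\widetilde gy)\le d(x,y),\quad\forall x,y\in X.
  \end{equation*}
  So \eqref{eq:4pt} holds in $X$ up to an error of $4\varepsilon$, and $\varepsilon$ was arbitrary.
\end{proof}

\begin{lemma}\label{le:notai}
  In a base that contains $[0,1]$ and is not asymptotically intrinsic, no segment $J=[0,\ell]$ with $\ell>0$ is uniformly approximable.
\end{lemma}
\begin{proof}
  For some $\lambda>1$ the base contains links of arbitrarily small span with $\dpath(a,b)\ge\lambda d(a,b)$. Given $k$, take one of span $s\le\ell2^{-k}$. Glue $\lfloor\ell2^{-k}/s\rfloor$ copies of it end to end, followed if necessary by a segment, to obtain a link $C_k$ of span $\ell2^{-k}$. The segment accounts for less than half of that span. By the last assertion of Lemma \ref{le:net}, the path distance between the ends of $C_k$ is at least $\mu\ell2^{-k}$, where $\mu:=(1+\lambda)/2>1$.

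  Form the dyadic tower with $k_0$ so large that $\varepsilon=\ell2^{-k_0}$ satisfies $\mu(\ell-4\varepsilon)>\ell$. Suppose a contraction $g:J\to Y_n$ is at distance less than $\varepsilon$ from the inclusion $J\subset Y$. By \eqref{eq:dy}, the ends of any link containing $g(0)$ lie in $[0,2\varepsilon)$, and those of any link containing $g(\ell)$ lie in $(\ell-2\varepsilon,\ell]$. These intervals are disjoint, so $g$ meets the vertex set. The first vertex it meets lies in the first interval, and the last in the second. By Lemma \ref{le:net}(c) the length of $g$ is at least $\mu(\ell-4\varepsilon)>\ell$, which is impossible for a contraction on $J$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:unif}]
  The implications (a) $\Rightarrow$ (b) $\Rightarrow$ (c) were noted after Definition \ref{def:fg}.

  {\bf (c) $\Rightarrow$ (d).} By Lemma \ref{le:cpct}, $X$ has finitely many components, each compact and hence convex. They are retracts of $X$, so they are uniformly approximable, and by Proposition \ref{pr:tree} they are real trees. If one of them is not a point then it retracts onto a non-degenerate segment, and Lemma \ref{le:notai} forces $\cC$ to be asymptotically intrinsic.

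  {\bf (d) $\Rightarrow$ (a).} Let $Y=\varinjlim Y_\alpha$ be a directed colimit in $\cC$. The comparison map $\varinjlim[X,Y_\alpha]\to[X,Y]$ is an isometry for every compact $X$ (cf.\ \cite[Lemma 2.1]{ch-ss}). Indeed, the distance between two contractions on $X$ is computed to within $2\varepsilon$ on a finite $\varepsilon$-dense set, to which \eqref{eq:dir} applies.

  It remains to show that the image is dense, and this can be done one component at a time. Points present no difficulty, so let $X$ be a compact real tree and $\cC$ asymptotically intrinsic. As for finite-dimensional Banach spaces \cite[Proposition 7.6]{ar-ap}, the plan is to find an almost contractive approximation and then rescale it.

  Fix $f\in[X,Y]$ and $\varepsilon>0$, and let $T\subseteq X$ be the convex hull of a finite $\varepsilon$-dense set. For $1<\lambda\le\sqrt2$, project $X$ onto $T$ and then shrink $T$ towards one of its points by the factor $\lambda^{-2}$. This gives a $\lambda^{-2}$-Lipschitz map $r:X\to T$. We fix $\lambda$ so close to $1$ that $r$ moves points by at most $2\varepsilon$.

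  Take $\tau$ as in Definition \ref{def:ai}, and subdivide $T$ into finitely many edges shorter than $\min(\varepsilon,\tau/\lambda)$. By density and \eqref{eq:dir}, there are an index $\alpha$ and points $y_v\in Y_\alpha$, one for each vertex $v$, with
  \begin{equation*}
    d(j_\alpha y_v,fv)<\varepsilon\quad\text{and}\quad d(y_v,y_{v'})<\lambda\,d(v,v')\ \text{ for adjacent }v,v'.
  \end{equation*}
  For adjacent vertices we then have $\dpath(y_v,y_{v'})<\lambda^2d(v,v')$. Mapping the edges to suitable constant-speed curves extends $v\mapsto y_v$ to a $\lambda^2$-Lipschitz map $u:T\to Y_\alpha$, with
  \begin{equation*}
    d_{\sup}(j_\alpha u,f|_T)\le(\lambda^2+2)\varepsilon\le4\varepsilon.
  \end{equation*}
  Hence $ur:X\to Y_\alpha$ is a contraction, and $d_{\sup}(j_\alpha ur,f)\le6\varepsilon$.
\end{proof}

\begin{remarks}
  \begin{enumerate}[(1)]
  \item Towers of path spaces could not have sufficed for Theorem \ref{th:int}. If $J$ is a segment and $Y$ a path space, the components of $[J,Y]$ are path-connected, so $[J,Y]_{\cW}=[J,Y]$. By Theorem \ref{th:unif}, $[J,-]_{\cW}$ therefore preserves every directed colimit of path spaces.
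  \item In bases larger than \cat{CPMet}, Theorem \ref{th:unif} makes no claim about objects that are not path spaces, and some of those can be small. For instance, $\two_1$ is uniformly finitely presentable in $\cV_{\{1\}}$. Indeed, a chain of cost less than $1+\varepsilon<2$ has at most one jump, so its endpoints can be moved by less than $\varepsilon$ to lie at distance at most $1$.
  \end{enumerate}
\end{remarks}

\section{Complements}\label{se:compl}

\subsection{Uniformly discrete bases}

By Lemma \ref{le:dich}, these are the only bases not covered by Theorem \ref{th:int}.

\begin{proposition}\label{pr:ud}
  Let $\cV$ be a base with $\delta:=\delta(\cV)>0$.
  \begin{enumerate}[(a)]
  \item We have $\two_\delta\in\cV$, and the internally approximable objects are exactly the finite spaces in $\cV$.
  \item If $\cV$ is generated by compact spaces, these are also exactly the internally finitely generated objects.
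  \end{enumerate}
\end{proposition}
\begin{proof}
  (a) Every function from an object of $\cV$ to $\two_\delta$ is a contraction, so $d_{\cV}=d$ on $\two_\delta$. It follows that $\cV$ contains every space whose non-zero distances all equal $\delta$. An infinite $X\in\cV$ maps contractively onto the countably infinite such space, and that surjection is not a uniform limit of maps with finite range.

  Conversely, a directed colimit of isometries in $\cV$ is simply the union $Y=\bigcup Y_\alpha$. So $[X,Y]=\bigcup[X,Y_\alpha]$ for finite $X$.

  (b) Write $\cV=\langle\cS\rangle$ with the members of $\cS$ compact, hence finite. The non-zero values of $d_{\cS}$ are at least $\delta$, so $d_{\cV}=d_{\cS}$ on every space by Lemma \ref{le:chain}. For finite $X$, the maps making up a chain in $[X,Y]$ have finitely many values in all, and so land in a single $[X,Y_\alpha]$. The bijection $\varinjlim[X,Y_\alpha]_{\cV}\to[X,Y]_{\cV}$ is therefore an isometry.
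\end{proof}

For example, $\langle\two_1\rangle$ consists of the vertex sets of graphs with their combinatorial metrics, and every finite graph is finitely generated there. So the hypothesis $[0,1]\in\cV$ cannot be dropped from Theorem \ref{th:int}. We do not determine which finite objects are internally finitely generated when a uniformly discrete base requires non-compact generators.

\subsection{Uncountable cardinals}

Replacing directed by $\kappa$-directed diagrams in Definition \ref{def:fg} gives the internal and uniform notions of {\it $\kappa$-presentable} and {\it isometry-$\kappa$-generated} object. None of the distinctions above persists for these.

\begin{proposition}\label{pr:kappa}
  Let $\kappa$ be an uncountable regular cardinal, and $\cV=\langle\cS\rangle$ a base containing $[0,1]$, with all members of $\cS$ of density less than $\kappa$.
  \begin{enumerate}[(a)]
  \item $\cV$ is locally $\kappa$-presentable.
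  \item For either enrichment, the $\kappa$-presentable objects and the isometry-$\kappa$-generated objects are exactly those of density less than $\kappa$.
  \end{enumerate}
\end{proposition}
\begin{proof}
  In a $\kappa$-directed colimit $Y=\varinjlim Y_\alpha$ in \cat{CMet}, the infima \eqref{eq:dir} are attained. So any subset of $\bigcup j_\alpha(Y_\alpha)$ with fewer than $\kappa$ points lifts isometrically to some $Y_\alpha$, and by completeness so does its closure. In particular that union is all of $Y$. If $X$ has density less than $\kappa$, it follows that every contraction $X\to Y$ lifts to some stage, and that the distance between two lifts reaches its limiting value at some stage. Thus $[X,-]$ and its set-valued version both preserve $\kappa$-directed colimits.

  (a) Up to isomorphism $\cS$ is a set, which we may assume contains the point. For a morphism $u$ of $\cV$, the objects $Z\in\cV$ with $\cV(Z,u)$ bijective are closed under colimits. Hence the functors $\cV(S,-)$, $S\in\cS$, jointly reflect isomorphisms, and $\cS$ is a strong generator. A cocomplete category with a strong generator of $\kappa$-presentable objects is locally $\kappa$-presentable \cite[Theorem 1.20]{ar}.

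  (b) Since $\cV(S,R-)\cong\cat{CMet}(S,-)$, testing against $\cS$ shows that $R$ preserves $\kappa$-directed colimits. So objects of density less than $\kappa$ are $\kappa$-presentable in both senses.

  If $X$ has density at least $\kappa$, then for some $e>0$ it has a $2e$-separated subset of cardinality $\kappa$, because $\kappa$ has uncountable cofinality. Now repeat the proof of Lemma \ref{le:cpct} with a wedge of $\kappa$ segments, written as the $\kappa$-directed union of its sub-wedges with fewer than $\kappa$ segments.
\end{proof}

\begin{thebibliography}{9}
\addcontentsline{toc}{section}{References}

\bibitem{ar} J.~Ad\'amek and J.~Rosick\'y, {\it Locally presentable and accessible categories}, London Math. Soc. Lecture Note Ser. 189, Cambridge University Press, 1994.

\bibitem{ar-ap} J.~Ad\'amek and J.~Rosick\'y, Approximate injectivity and smallness in metric-enriched categories, {\it J. Pure Appl. Algebra} 226 (2022); arXiv:2006.01399.

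\bibitem{bh} M.~R.~Bridson and A.~Haefliger, {\it Metric spaces of non-positive curvature}, Springer, 1999.

\bibitem{bbi} D.~Burago, Y.~Burago and S.~Ivanov, {\it A course in metric geometry}, Grad. Stud. Math. 33, American Mathematical Society, 2001.

\bibitem{ch} A.~Chirvasitu, Metric enrichment, finite generation, and the path comonad, arXiv:2205.12666 (May 2022), whose numbering we follow. Published as: Metric enrichment, finite generation, and the path coreflection, {\it Arch. Math. (Brno)} 60 (2024), 61--99.

\bibitem{ch-ss} A.~Chirvasitu, Semisimplicity manifesting as categorical smallness, arXiv:2311.13122.

\bibitem{chis} I.~Chiswell, {\it Introduction to $\Lambda$-trees}, World Scientific, 2001.

\bibitem{dr} I.~Di Liberti and J.~Rosick\'y, Enriched locally generated categories, {\it Theory Appl. Categ.} 38 (2022); arXiv:2009.10980.

\end{thebibliography}

\end{document}
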